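\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\coh}{\cat{Coh}}
\newcommand{\qcoh}{\cat{QCoh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\cong}
\newcommand{\comp}{\circ}
\newcommand{\dual}{^{\vee}}
\newcommand{\rest}[1]{|_{#1}}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathrm{K}}
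\newcommand{\ke}{\mathcal{E}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Twisted Fourier--Mukai kernels as cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco and Stellari proved that an exact functor between bounded
derived categories of twisted smooth projective varieties has a unique
Fourier--Mukai kernel if there are no negative extensions between the
images of sheaves. We give a short proof. The hypothesis places the
images of vector bundles in the heart of a t-structure, and the kernel
is an explicit cokernel in a second heart. Its universal property gives
both the comparison with the functor and the uniqueness. The proof uses
no convolutions, no enhancements and no adjoint of the functor.
\end{abstract}

\maketitle

\section{Introduction}

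Let $X$ and $Y$ be smooth projective varieties with Brauer classes
$\alpha$ and $\beta$, and write $q$ and $p$ for the projections of
$X\times Y$ to $X$ and to $Y$. Each twisted complex
$\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$ gives an exact functor
\begin{equation}\label{eqn:FM}
\FM{\ke}:=\R p_*(\ke\otimes^{\mathbf{L}}q^*(-)):
\Db(X,\alpha)\longrightarrow\Db(Y,\beta).
\end{equation}
A functor isomorphic to $\FM{\ke}$ is said to be of
\emph{Fourier--Mukai type}, with \emph{kernel} $\ke$.

In the untwisted case, Orlov \cite{Or} showed that a fully faithful
exact functor has a unique kernel (the adjoint he required always
exists, by \cite{BB}), and Kawamata \cite{Ka} carried this over to the
smooth stacks attached to varieties with quotient singularities. Some
assumption on the functor is necessary \cite{RVN}. The subject of this
note is the following theorem of Canonaco and Stellari, which allows
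twists and asks for much less than full faithfulness.

\begin{thm}[{\cite[Thm.\ 1.1]{CS1}}]\label{thm:main}
Suppose that the exact functor $F:\Db(X,\alpha)\to\Db(Y,\beta)$
satisfies
\begin{equation}\label{eqn:hyp}
\Hom(F(A),F(B)[j])=0\quad
\text{for all $A,B\in\coh(X,\alpha)$ and all $j<0$.}
\end{equation}
Then $F\iso\FM{\ke}$, as exact functors, for some
$\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$, and any two kernels of
$F$ are isomorphic.
\end{thm}

The proofs known to us, of this theorem or of its special cases, take
one of two routes. The first \cite{Or,Ka,CS1,Ba,Ol} applies $F$ to one
factor of a resolution of the diagonal, forms convolutions of long
truncations of the result, and extracts the kernel from them using a
bound on the cohomological amplitude of $F$. The second \cite{LO,CS2}
constructs a dg lift and invokes To\"en's description of dg functors
\cite{To}; uniqueness can then be obtained with $A_\infty$-functors
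\cite{Ge}. In both, one still has to extend an isomorphism from a family
of line bundles, or their twisted analogues, to sheaves and then to
complexes.

We read \eqref{eqn:hyp} as saying that the objects $F(V)$, for $V$
locally free, lie in the heart of the t-structure that they generate.
The same then holds for the objects $V\dual\boxtimes F(W)$ on
$X\times Y$. Hearts are abelian, so we may define
\[
\ke:=\coker\Bigl(\bigoplus_{f:V\to W}W\dual\boxtimes F(V)
\mor{\ f\dual\boxtimes\id-\id\boxtimes F(f)\ }
\bigoplus_V V\dual\boxtimes F(V)\Bigr).
\]
By construction there is a universal natural map $F(V)\to\FM{\ke}(V)$.
The Yoneda lemma and a \v{C}ech resolution show that it is invertible
for every $V$, and the uniqueness of the kernel follows at once from
universality. One induction then extends the isomorphism from bundles
directly to complexes. In this way we dispense with convolutions, with
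the resolution of the diagonal of $X$, with the boundedness of $F$ and
with the representability theorem that provides its adjoints. The price
is that we work with unbounded quasi-coherent complexes. Apart from the
basic formalism of derived functors and t-structures, we quote only
Serre's theorems and Beilinson's resolution on projective space.

Several ingredients come from earlier work. The t-structure generated by
compact objects is due to Alonso, Jerem\'ias and Souto \cite{AJS}, and
t-structures have been applied to the related problem of uniqueness of
enhancements, for instance in \cite{An,GR}. The formula for $\ke$ is the
usual presentation of a coend. Checking a comparison map on sheaves
pushed forward from affine open sets, and concluding by exactness, is
the method of Nyman's Eilenberg--Watts theorem for schemes \cite{Ny},
which builds on a construction of Van den Bergh. The induction in
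Proposition \ref{prop:ext} is a shortened form of Orlov's
\cite[Prop.\ 2.16]{Or}; see also \cite[Prop.\ 3.7]{CS1},
\cite[Sect.\ 4]{Ol} and \cite[Sect.\ 3]{CS2}. In the last of these, a
vanishing like that of Lemma \ref{lem:van} is taken as a hypothesis in
place of an adjoint. We prove all that we need from these sources.

Section \ref{sec:prel} collects standard facts on twisted sheaves.
Section \ref{sec:tools} treats t-structures and the extension of
isomorphisms, and Section \ref{sec:proof} constructs the kernel and
proves the theorem.

\medskip

\noindent{\bf Notations.} The ground field $\K$ is arbitrary, and
categories and functors are $\K$-linear. We write $\D(X,\alpha)$ for the
unbounded derived category of the category $\qcoh(X,\alpha)$ of
$\alpha$-twisted quasi-coherent sheaves. As usual,
$\Db(X,\alpha):=\Db(\coh(X,\alpha))$ is identified with its full
subcategory of complexes with bounded coherent cohomology. A
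\emph{bundle} is a locally free object of $\coh(X,\alpha)$, and
$\cat{V}$ is the category of bundles; sums over its objects or morphisms
are taken over a skeleton. A \emph{sequence} $T_\bullet$ is a diagram
$T_0\to T_1\to\cdots$. We denote by $\sigma$ the endomorphism of
$\bigoplus T_n$ given by its transition maps.

\section{Twisted bundles and unbounded kernels}\label{sec:prel}

For twisted sheaves and their derived functors we refer to
\cite[Ch.\ 1, 2]{C}. Since $\alpha$ belongs to the Brauer group, there
is a bundle $E$ of everywhere positive rank. We fix $E$ and an embedding
$\iota:X\hookrightarrow\PP^\ell$, with homogeneous coordinates
$x_0,\ldots,x_\ell$.

\begin{remark}\label{rmk:std}
(i) Let $A\in\coh(X,\alpha)$. Serre's theorems, applied to the untwisted
sheaf $E\dual\otimes A$, show that for $m\gg0$ there is a surjection
$E(-m)^{\oplus r}\to A$ and $\Ext^i(E(-m),A)=0$ for all $i>0$. As $X$ is
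smooth, it follows that every object of $\Db(X,\alpha)$ is isomorphic to
a bounded complex of bundles.

(ii) An object $S$ is \emph{compact} if $\Hom(S,-)$ commutes with direct
sums. A bundle $V$ is compact in $\D(X,\alpha)$, because
$\Hom(V,-)=H^0(X,V\dual\otimes-)$ is computed by a finite \v{C}ech
complex. Hence all objects of $\Db(X,\alpha)$ are compact. The same
applies on $Y$ and on $X\times Y$.
\end{remark}

Formula \eqref{eqn:FM} defines $\FM{\kk}(M)\in\D(Y,\beta)$ for all
$\kk\in\D(X\times Y,\alpha^{-1}\boxtimes\beta)$ and $M\in\D(X,\alpha)$.
It is exact in each variable. It also commutes with direct sums in each
variable, since $\R p_*$ is computed by the \v{C}ech complex of a finite
affine cover of $X$.

Let $V\in\cat{V}$ and $T\in\D(Y,\beta)$. The adjunction between $p^*$
and $\R p_*$ gives
\begin{equation}\label{eqn:adj}
\Hom(V\dual\boxtimes T,\kk)\iso\Hom(T,\FM{\kk}(V)),
\end{equation}
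and the projection formula together with flat base change gives
\begin{equation}\label{eqn:kun}
\FM{V\dual\boxtimes T}(M)\iso\R\Hom(V,M)\otimes_\K T.
\end{equation}
Both are natural in all three variables. Under \eqref{eqn:kun}, the unit
$T\to\FM{V\dual\boxtimes T}(V)$ of the adjunction \eqref{eqn:adj} is
$\id_V\otimes(-)$.

\begin{lem}\label{lem:detect}
Let $\kk\in\D(X\times Y,\alpha^{-1}\boxtimes\beta)$. If $\FM{\kk}(V)$
has bounded coherent cohomology (respectively, is zero) for every
$V\in\cat{V}$, then the same holds for $\kk$.
\end{lem}

\begin{proof}
Put $Q:=(\iota\times\id)_*(\kk\otimes q^*E)$, a complex on
$\PP^\ell\times Y$ twisted only by $\beta$. The derived direct image of
$Q(-k)$ on $Y$ is $\FM{\kk}(E(-k))$. By \cite{Be}, the structure sheaf
of the diagonal of $\PP^\ell$ has a resolution with terms
$\ko(-k)\boxtimes\Omega^k(k)$, for $0\le k\le\ell$. Hence $Q$ is
obtained by finitely many shifts and cones from the objects
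$\Omega^k(k)\boxtimes\FM{\kk}(E(-k))$, and so it has the stated
property. Finally, $H^i(Q)=(\iota\times\id)_*(H^i(\kk)\otimes q^*E)$ is
coherent, or zero, exactly when $H^i(\kk)$ is.
\end{proof}

\section{t-structures and isomorphisms of functors}\label{sec:tools}

The two parts of this section are independent of each other.

\subsection{Generated t-structures}
We use the following facts from \cite[Sect.\ 1.3]{BBD}. The heart of a
t-structure is abelian, and its short exact sequences are given by the
distinguished triangles with all three vertices in the heart. In
particular, a t-exact functor restricts to an exact functor between the
hearts.

Let $\cat{D}$ be a triangulated category with arbitrary direct sums. The
\emph{homotopy colimit} of a sequence $T_\bullet$ in $\cat{D}$ is the
cone of $1-\sigma:\bigoplus T_n\to\bigoplus T_n$. For $S$ compact one
has
\begin{equation}\label{eqn:hocolim}
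\Hom(S,\hocolim T_n)\iso\varinjlim\Hom(S,T_n)
\end{equation}
(\cite[Lemma 2.8]{Ne}). Part (i) of the next lemma is
\cite[Thm.\ A.1]{AJS}, and the other parts are also well known.

\begin{lem}\label{lem:t}
Let $\ks$ be a set of compact objects of $\cat{D}$. Let
$\cat{D}^{\le0}$ be the smallest strictly full subcategory containing
$\ks$ and closed under $[1]$, direct sums and extensions, and put
\[
\cat{D}^{\ge0}:=\{T:\Hom(S,T[j])=0\text{ for all $S\in\ks$ and $j<0$}\}.
\]
\begin{itemize}
\item[(i)] This is a t-structure, said to be \emph{generated} by $\ks$.
\item[(ii)] $\cat{D}^{\ge0}$ is closed under direct sums and homotopy
colimits.
\item[(iii)] The heart is closed under direct sums, and colimits of
sequences in the heart are exact.
\end{itemize}
\end{lem}

\begin{proof}
Part (ii) follows from compactness and \eqref{eqn:hocolim}.

In (i), all the axioms are immediate except the existence of a
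truncation triangle for a given object $T$. Put $T_0:=T$, and let
$T_{n+1}$ be the cone of $\bigoplus S[i]\to T_n$, the sum being over all
morphisms $S[i]\to T_n$ with $S\in\ks$ and $i\ge0$. By
\eqref{eqn:hocolim}, $T_\infty:=\hocolim T_n$ lies in $\cat{D}^{\ge1}$.
By the octahedral axiom, the cone $C_n$ of $T\to T_n$ lies in
$\cat{D}^{\le-1}$. The map $\bigoplus T\to\bigoplus T_n$ commutes with
$1-\sigma$, so the $3\times3$ lemma \cite[Prop.\ 1.1.11]{BBD} gives
distinguished triangles $T\to T_\infty\to C$ and
$\bigoplus C_n\to\bigoplus C_n\to C$. Thus $C[-1]\in\cat{D}^{\le0}$, and
$C[-1]\to T\to T_\infty$ is the required triangle.

For (iii), the heart is closed under direct sums by (ii), and these are
exact because sums of distinguished triangles are distinguished. For a
sequence in the heart, the cone of $1-\sigma$ lies in $\cat{D}^{\ge0}$
by (ii), so $1-\sigma$ is a monomorphism in the heart. Its cokernel is
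the colimit, which is therefore exact by the snake lemma.
\end{proof}

\subsection{From bundles to complexes}
From now on $F$ is a functor as in Theorem \ref{thm:main}. The following
dimension count takes the place of an adjoint of $F$.

\begin{lem}\label{lem:van}
Assume that $X$ is connected and $\dim X>0$. If $V\in\cat{V}$, then
$\Hom(F(V),F(E(-m)))=0$ for $m\gg0$.
\end{lem}

\begin{proof}
Let $h:F(V)\to F(E(-m))$ be non-zero. Since $X$ is integral, a non-zero
$s\in H^0(X,\ko_X(m))$ defines an injection $s:E(-m)\to E$. If $A$ is
its cokernel, then $\Hom(F(V),F(A)[-1])=0$ by \eqref{eqn:hyp}, and so
$F(s)\comp h\ne0$. Hence $s\mapsto F(s)\comp h$ is a linear embedding of
$H^0(X,\ko_X(m))$ in the finite dimensional space $\Hom(F(V),F(E))$.
This bounds $m$.
\end{proof}

\begin{prop}\label{prop:ext}
Let $G:\Db(X,\alpha)\to\Db(Y,\beta)$ be an exact functor. Every
isomorphism $\eta:F\rest{\cat{V}}\to G\rest{\cat{V}}$ extends to an
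isomorphism of exact functors $F\to G$.
\end{prop}

\begin{proof}
Treating the components separately, we may assume that $X$ is connected.
If $\dim X=0$, every coherent sheaf is a bundle and there are no higher
$\Ext$ groups. Then each $M$ is functorially isomorphic to
$\bigoplus H^i(M)[-i]$, and we put $\eta_M:=\bigoplus\eta_{H^i(M)}[-i]$.

Suppose that $\dim X>0$. Let $\cat{C}_n\subset\Db(X,\alpha)$ be the full
subcategory of objects isomorphic to a complex of bundles in degrees
$0,\ldots,n$. Thus $\eta$ is given on $\cat{C}_0$.

\smallskip\noindent
\emph{Step 1: shortening a complex.} Let $n\ge1$, let
$M,M'\in\cat{C}_n$ and let $N\in\cat{C}_{n-1}$. We claim that there is a
distinguished triangle
\begin{equation}\label{eqn:tri}
M\mor{u}Z\mor{w}P[1-n]\mor{c}M[1],\qquad
P\in\cat{V},\quad Z\in\cat{C}_{n-1},
\end{equation}
such that
\begin{itemize}
\item[(a)] every morphism $M\to N$ factors through $u$;
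\item[(b)] composition with $G(u)$ is injective on $\Hom(F(M'),G(M))$.
\end{itemize}
Represent $M$, $M'$ and $N$ by complexes of bundles in the prescribed
degrees. Choose a surjection $P:=E(-m)^{\oplus r}\to M^n$ with $m\gg0$,
and let $Z$ be the cone of the resulting map $P[-n]\to M$. The last
differential $M^{n-1}\oplus P\to M^n$ of $Z$ is surjective, so its
kernel is a bundle and $Z\in\cat{C}_{n-1}$.

For (a) it suffices that $\Hom(P[-n],N)=0$. This holds because
$\Ext^{n-i}(P,N^i)=0$ for $i<n$, by Remark \ref{rmk:std}(i). For (b) it
suffices that $\Hom(F(M'),G(P)[-n])=0$. As $G(P)\iso F(P)$, this follows
from
\[
\Hom(F({M'}^i),F(P)[i-n])=0\qquad(0\le i\le n),
\]
which is \eqref{eqn:hyp} for $i<n$ and Lemma \ref{lem:van} for $i=n$.

\smallskip\noindent
\emph{Step 2: from $\cat{C}_{n-1}$ to $\cat{C}_n$.} Assume that $\eta$
is defined on $\cat{C}_{n-1}$, and let $M\in\cat{C}_n$. In any triangle
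\eqref{eqn:tri} the morphism $w$ belongs to $\cat{C}_{n-1}$. Completing
its naturality square to a morphism of triangles, we get an isomorphism
$\varphi:F(M)\to G(M)$ such that
\begin{equation}\label{eqn:phi}
G(u)\comp\varphi=\eta_Z\comp F(u),\qquad
\varphi[1]\comp F(c)=G(c)\comp\eta_{P[1-n]}.
\end{equation}
Call a morphism $\psi:F(M)\to G(M)$ \emph{compatible} with $v:M\to N$,
where $N\in\cat{C}_{n-1}$, if $G(v)\comp\psi=\eta_N\comp F(v)$. By
naturality on $\cat{C}_{n-1}$, the isomorphism $\varphi$ is compatible
with every $v$ that factors through $u$.

Fix one triangle satisfying (b) for $M'=M$, and let $\eta_M$ be the
corresponding $\varphi$. By (b), it is the only morphism compatible with
$u$. It is in fact compatible with every $v:M\to N$ as above. Indeed, a
second triangle satisfying (a) for $Z\oplus N$ yields a morphism
compatible with both $u$ and $v$, and this morphism must be $\eta_M$.
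Taking $v=\id$, we see that $\eta_M$ has not changed for
$M\in\cat{C}_{n-1}$.

To check naturality, let $f:M'\to M$ be a morphism of $\cat{C}_n$, and
choose a triangle \eqref{eqn:tri} satisfying (b) for this $M'$. Since
$\eta_{M'}$ is compatible with $u\comp f$ and $\eta_M$ with $u$,
\[
G(u)\comp G(f)\comp\eta_{M'}=\eta_Z\comp F(u)\comp F(f)
=G(u)\comp\eta_M\comp F(f).
\]
By (b) we can cancel $G(u)$. So $\eta$ extends to an isomorphism of
functors on $\cat{C}_n$. The extension is unique, because the component
at $M$ of any extension is compatible with $u$.

\smallskip\noindent
\emph{Step 3: shifts.} By induction, $\eta$ has a unique extension to
$\cat{C}:=\bigcup_n\cat{C}_n$. This category is stable under $[-1]$, so
$\eta'_M:=\eta_{M[-1]}[1]$ is a second isomorphism of functors on
$\cat{C}$. For $V\in\cat{V}$, the triangle defining $\eta_{V[-1]}$ has
the form $V[-1]\to Z\to P\mor{c}V$ with $Z\in\cat{C}_0$, and
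\eqref{eqn:phi} gives
\[
\eta'_V\comp F(c)=G(c)\comp\eta_P=\eta_V\comp F(c).
\]
Hence $\eta'_V-\eta_V$ factors through a morphism
$F(Z)[1]\to G(V)\iso F(V)$, which is zero by \eqref{eqn:hyp}. By
uniqueness, $\eta'=\eta$ on $\cat{C}$. For any $M\in\Db(X,\alpha)$, the
isomorphism $\eta_M:=\eta_{M[-k]}[k]$ is therefore independent of
$k\gg0$. It is natural in $M$ and commutes with shifts.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two hearts}\label{subsec:hearts}
By Remark \ref{rmk:std}(ii) and Lemma \ref{lem:t}, the objects $F(W)$,
for $W\in\cat{V}$, generate a t-structure on $\D(Y,\beta)$. Call its
heart $\cat{H}$. Likewise the objects $V\dual\boxtimes F(W)$, for
$V,W\in\cat{V}$, generate a t-structure on
$\D(X\times Y,\alpha^{-1}\boxtimes\beta)$, with heart $\cat{H}'$. In
this section $\D^{\le0}$ and $\D^{\ge0}$ always refer to these two
t-structures, and not to the standard ones.

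By \eqref{eqn:hyp}, $F$ maps $\cat{V}$ into $\cat{H}$. Hence it sends
short exact sequences of bundles to short exact sequences in $\cat{H}$.
By \eqref{eqn:adj},
\begin{equation}\label{eqn:coaisle}
\kk\in\D^{\ge0}\iff\FM{\kk}(V)\in\D^{\ge0}\text{ for all }V\in\cat{V}.
\end{equation}
For $\kk=V\dual\boxtimes F(W)$ and $V'\in\cat{V}$, formula
\eqref{eqn:kun} shows that $\FM{\kk}(V')$ is a sum of objects $F(W)[-i]$
with $i\ge0$. Therefore $V\dual\boxtimes F(W)\in\cat{H}'$.

\subsection{The kernel and its universal property}
Define $\ke\in\cat{H}'$ by the exact sequence in $\cat{H}'$
\begin{equation}\label{eqn:ker}
\bigoplus_{f:V\to W}W\dual\boxtimes F(V)\mor{\delta}
\bigoplus_V V\dual\boxtimes F(V)\mor{(e_V)}\ke\longrightarrow0.
\end{equation}
Here the sums run over the morphisms and the objects of $\cat{V}$, and
$\delta$ is $f\dual\boxtimes\id-\id\boxtimes F(f)$ on the summand
indexed by $f$. Put $G:=\FM{\ke}$, and let $\eta_V:F(V)\to G(V)$
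correspond to $e_V$ under \eqref{eqn:adj}.

\begin{lem}\label{lem:univ}
The $\eta_V$ form a natural transformation
$\eta:F\rest{\cat{V}}\to G\rest{\cat{V}}$. If $\kk\in\D^{\ge0}$, every
natural transformation $F\rest{\cat{V}}\to\FM{\kk}\rest{\cat{V}}$ equals
$\FM{u}\comp\eta$ for a unique $u:\ke\to\kk$.
\end{lem}

\begin{proof}
By \eqref{eqn:adj}, a family of morphisms $F(V)\to\FM{\kk}(V)$ amounts
to a morphism from the middle term of \eqref{eqn:ker} to $\kk$. The
family is natural exactly when this morphism kills $\delta$. It remains
to note that $\Hom(-,\kk)\iso\Hom(-,\tau_{\le0}\kk)$ on $\cat{H}'$, and
that $\tau_{\le0}\kk\in\cat{H}'$.
\end{proof}

\subsection{The isomorphism on bundles}\label{subsec:bundles}
We now prove that $\eta$ is invertible. To localize on $X$, we pass to
colimits of bundles.

\begin{definition}
Let $M_\bullet$ be a sequence in $\cat{V}$, with colimit
$M\in\qcoh(X,\alpha)$ and canonical maps $g_n:M_n\to M$. We call
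$M_\bullet$ \emph{good} if $G(M)\in\cat{H}$ and the morphisms
$G(g_n)\comp\eta_{M_n}$ induce an isomorphism
$\varinjlim F(M_n)\to G(M)$ in $\cat{H}$.
\end{definition}

\begin{lem}\label{lem:acyclic}
If $\Ext^i(V,M)=0$ for all $V\in\cat{V}$ and all $i>0$, then $M_\bullet$
is good.
\end{lem}

\begin{proof}
Consider the exact functor $\Psi:\kk\mapsto\FM{\kk}(M)$, which commutes
with direct sums. By \eqref{eqn:kun} and the assumption,
\[
\Psi(V\dual\boxtimes F(W))\iso\Hom(V,M)\otimes_\K F(W),
\]
so $\Psi(\D^{\le0})\subseteq\D^{\le0}$. The exact sequence
$0\to\bigoplus M_n\mor{1-\sigma}\bigoplus M_n\to M\to0$ gives
$\Psi(\kk)\iso\hocolim\FM{\kk}(M_n)$, so
$\Psi(\D^{\ge0})\subseteq\D^{\ge0}$ by \eqref{eqn:coaisle} and Lemma
\ref{lem:t}(ii). Thus $\Psi$ is t-exact, and it takes \eqref{eqn:ker} to
an exact sequence in $\cat{H}$:
\[
\bigoplus_{f:V\to W}\Hom(W,M)\otimes_\K F(V)\longrightarrow
\bigoplus_V\Hom(V,M)\otimes_\K F(V)\longrightarrow G(M)
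\longrightarrow0.
\]
By the description of the unit after \eqref{eqn:kun}, the second map
restricts to $G(g)\comp\eta_V$ on $g\otimes F(V)$, for each $g:V\to M$.

This presentation says that, for $T\in\cat{H}$, a morphism
$t:G(M)\to T$ is the same as a natural transformation
$\Hom(-,M)\to\Hom(F(-),T)$ of contravariant $\K$-linear functors on
$\cat{V}$, namely $g\mapsto t\comp G(g)\comp\eta_V$. On $\cat{V}$ we
have $\Hom(-,M)=\varinjlim\Hom(-,M_n)$. By the Yoneda lemma, the map
\[
\Hom(G(M),T)\longrightarrow\varprojlim\Hom(F(M_n),T),\qquad
t\longmapsto(t\comp G(g_n)\comp\eta_{M_n})_n,
\]
is therefore bijective, as required.
\end{proof}

\begin{lem}\label{lem:sub}
Let $0\to M'_\bullet\to M_\bullet\to M''_\bullet\to0$ be a termwise
exact sequence of sequences of bundles. If $M_\bullet$ and $M''_\bullet$
are good, so is $M'_\bullet$.
\end{lem}

\begin{proof}
By Section \ref{subsec:hearts} and Lemma \ref{lem:t}(iii),
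\[
0\to\varinjlim F(M'_n)\to\varinjlim F(M_n)\to\varinjlim F(M''_n)\to0
\]
is exact in $\cat{H}$. In particular $G(M)\to G(M'')$ is an epimorphism
in $\cat{H}$. The distinguished triangle $G(M')\to G(M)\to G(M'')$ then
shows that $G(M')$ lies in $\cat{H}$ and is its kernel. So $\eta$
induces a morphism between two short exact sequences in $\cat{H}$. It is
invertible on the second and third terms, hence also on the first.
\end{proof}

\begin{prop}\label{prop:bundles}
For every $W\in\cat{V}$, the morphism $\eta_W$ is an isomorphism.
\end{prop}

\begin{proof}
We write the \v{C}ech resolution of $W$, in the usual way, as the
colimit of the Koszul complexes
\[
L_n:=W\otimes\bigotimes_{i=0}^{\ell}
\bigl(\ko_X\mor{x_i^n}\ko_X(n)\bigr),
\]
placed in degrees $0,\ldots,\ell+1$. On the $i$-th factor, the map
$L_n\to L_{n+1}$ is the identity in degree $0$ and multiplication by
$x_i$ in degree $1$.

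In degree $k$, the colimit of $L^k_\bullet$ is
$\bigoplus_{|I|=k}j_{I*}(W\rest{U_I})$, where
$I\subseteq\{0,\ldots,\ell\}$ and $j_I:U_I\hookrightarrow X$ is the open
set on which $\prod_{i\in I}x_i$ does not vanish. If $k\ge1$, each $U_I$
is affine, so
\[
\Ext^a(V,j_{I*}(W\rest{U_I}))=H^a(U_I,V\dual\otimes W)=0
\qquad(V\in\cat{V},\ a>0).
\]
By Lemma \ref{lem:acyclic}, $L^k_\bullet$ is good for $k\ge1$.

The $x_i$ have no common zero, so $L_n$ is a bounded exact complex of
bundles. Its sheaves of cycles $Z^k_n$ are thus bundles, and they fit
into exact sequences
\[
0\to Z^k_\bullet\to L^k_\bullet\to Z^{k+1}_\bullet\to0.
\]
Since $Z^{\ell+2}_\bullet=0$, Lemma \ref{lem:sub} and descending
induction show that $Z^1_\bullet$ is good. But
$Z^1_\bullet\iso L^0_\bullet$ is the constant sequence $W$, so $\eta_W$
is invertible.
\end{proof}

\subsection{Existence of a kernel}
By Proposition \ref{prop:bundles}, $\FM{\ke}(V)\iso F(V)$ belongs to
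$\Db(Y,\beta)$ for every bundle $V$. Hence
$\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$ by Lemma
\ref{lem:detect}. Proposition \ref{prop:ext} now extends $\eta$ to an
isomorphism of exact functors $F\iso\FM{\ke}$ on $\Db(X,\alpha)$.

\subsection{Uniqueness}\label{subsec:uniq}
Let $\kk$ be another kernel, and let $\theta:F\to\FM{\kk}$ be an
isomorphism of functors. For every $V\in\cat{V}$ we have
$\FM{\kk}(V)\in\cat{H}$, so $\kk\in\D^{\ge0}$ by \eqref{eqn:coaisle}.
Lemma \ref{lem:univ} provides $u:\ke\to\kk$ with
$\theta_V=\FM{u}(V)\comp\eta_V$ for all $V\in\cat{V}$. As $\theta_V$ and
$\eta_V$ are invertible, so is $\FM{u}(V)$. By Lemma \ref{lem:detect}
the cone of $u$ is zero, and $\kk\iso\ke$. This completes the proof of
Theorem \ref{thm:main}.\qed

\begin{remark}
Condition \eqref{eqn:hyp} was applied to a sheaf that is not locally
free only in Lemma \ref{lem:van}. Suppose that it is assumed for bundles
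alone. The arguments of this section still show that there is exactly
one $\ke\in\Db(X\times Y,\alpha^{-1}\boxtimes\beta)$, up to isomorphism,
with $F\rest{\cat{V}}\iso\FM{\ke}\rest{\cat{V}}$. In the untwisted case,
uniqueness of the kernel under a hypothesis of this kind is due to
Genovese \cite[Thm.\ 5.7]{Ge}.
\end{remark}

\end{document}
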